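\documentclass[notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\MM}{\mathfrak{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Counting in Non-multidimensional Pseudofinite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a superstable non-multidimensional pseudofinite theory, a definable family of sets has only finitely many pseudofinite cardinalities, and that these vary definably. In the totally transcendental case the cardinalities are rational functions of one variable for each dimension, and they are polynomials if the $U$-rank is finite. When the dimensions are weakly minimal, they are polynomials whose degree is the $U$-rank. In particular, Van Abel's counting theorem extends from uncountably categorical theories to all countable unidimensional theories. We also show that ``superstable'' cannot be weakened to ``stable'', that denominators are unavoidable in infinite rank, and that the converse of the theorem is false.
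\end{abstract}

This article asks which stable theories force exact counting formulas on their finite approximations. A complete theory $T$ is \emph{pseudofinite} if it has a model $M=\prod_{\mathcal U}M_\lambda$ with every $M_\lambda$ finite. We call such a model a \emph{pseudofinite ultraproduct}. Counting in each factor assigns to a definable set $X$ of $M$ a nonstandard integer $|X|$, its \emph{pseudofinite cardinality}.

Pillay \cite{pillay} proved that if $T$ is strongly minimal then $|X|$ is an integer polynomial in $|M|$. He asked for the right level of generality of this result. He suggested extensions to uncountably categorical theories and to theories of finite rank coordinatized by finitely many strongly minimal sets. Van Abel established the first of these, with rational coefficients.

\begin{fact}[\cite{vanabel}, Theorem 4.1]
\label{va}
Let $T$ be uncountably categorical, and let $\theta(v,w)$ and $\varphi(x,y)$ be formulas. There are $F_1,\dots,F_r\in\QQ[X]$ and formulas $\pi_1(y,w),\dots,\pi_r(y,w)$ with the following property. If $M\models T$ is a pseudofinite ultraproduct and $D=\theta(M,d)$ is strongly minimal, then each $|\varphi(M,b)|$ is one of the numbers $F_i(|D|)$. It equals $F_i(|D|)$ exactly when $M\models\pi_i(b,d)$, and then $\deg F_i$ is the Morley rank of $\varphi(x,b)$.
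\end{fact}

An uncountably categorical theory is $\omega$-stable, has finite and definable Morley rank, and has just one dimension. We show that exact counting needs none of these properties. Superstability and a bounded number of dimensions are enough. The following is Theorem \ref{main}.

\begin{theorem*}
Let $T$ be pseudofinite, superstable and non-multidimensional.
\begin{enumerate}
\item For every formula $\varphi(x,y)$ there is a $\emptyset$-definable equivalence relation with finitely many classes such that, in every pseudofinite ultraproduct $M\models T$, the number $|\varphi(M,b)|$ depends only on the class of $b$.
\item If $T$ is totally transcendental, these numbers are rational functions over $\QQ$ of the cardinalities of fixed definable sets, one for each dimension. They are polynomials if every type has finite $U$-rank.
\item If every non-algebraic type is nonorthogonal to a weakly minimal type, these numbers are polynomials over $\QQ$ in the cardinalities of weakly minimal sets, with total degree the $U$-rank of $\varphi(x,b)$. If in addition $T$ has $n<\omega$ dimensions and is countable or totally transcendental, then $n$ fixed weakly minimal sets suffice.
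\end{enumerate}
\end{theorem*}

As in Fact \ref{va}, the formulas and functions depend on $T$ and not on the ultraproduct. The theorem applies to imaginary sorts as well as real ones. Part 3 settles Pillay's second suggestion. It also gives Fact \ref{va} for every countable unidimensional theory and every weakly minimal $D$, with $U$-rank in place of Morley rank (Corollary \ref{unidim}).

Non-multidimensionality cannot simply be omitted. The equivalence relations with $n$ classes, of sizes $n+1,\dots,2n$, have an $\omega$-stable limit theory of rank 2 in which part 1 fails. One may still hope that stability suffices in part 1, that polynomials suffice in part 2, or that the theorem has a converse. All three are false (Propositions \ref{stableex}, \ref{denomex} and \ref{converseex}).

\begin{theorem*}
There are countable pseudofinite theories $T_1,T_2,T_3$ with the following properties.
\begin{enumerate}
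\item $T_1$ is stable and non-multidimensional, and some pseudofinite ultraproduct satisfying it has an infinite definable family of sets with pairwise different cardinalities.
\item $T_2$ is $\omega$-stable with two dimensions, and no finite list of cardinalities of definable sets gives all the others as polynomials over $\QQ$.
\item $T_3$ is $\omega$-stable, of finite $U$-rank and multidimensional, yet all its pseudofinite ultraproducts have definable polynomial counting in two variables.
\end{enumerate}
\end{theorem*}

We comment on related work. Anscombe, Macpherson, Steinhorn and Wolf \cite{amsw} study exact counting through multidimensional exact classes. Their examples include the finite abelian groups and the graphs of bounded degree, and Wolf \cite{wolf} treats the envelopes of smoothly approximable structures. Those results concern specified classes of finite structures, while our hypothesis concerns only the limit theory. Van Abel \cite{vanabel2} proves definability of cardinality for a particular superstable theory of $U$-rank 1. Garc\'ia and Wagner \cite{gw} use finite-to-finite correspondences to study unimodularity in non-multidimensional theories with strongly minimal dimensions.

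Our basic step, counting a definable relation in two ways, is the one which \cite{vanabel} applies to the stratifications of Zil'ber \cite{zilber}. Here both projections of the relation may have infinite fibers, and rank need not be definable in families. We deal with this by carrying through the induction a property which is open in the parameters.

\section{Notation}

The theory $T$ is complete and pseudofinite. It may be many-sorted, and it has an infinite sort. The monster model $\MM$ is a special model of $T$ whose cardinality has very large cofinality, and \emph{small} means smaller than that cofinality. We work in $\MM^{eq}$. Definable sets may use parameters, and single letters may denote finite tuples.

A \emph{global type} is a complete type over $\MM$. We write $X\in p$ if the formula defining $X$ belongs to $p$. For $\Gamma\subseteq X\times Q$, the \emph{fibers} of $\Gamma$ are
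\[\Gamma_a=\{c:(a,c)\in\Gamma\}\quad(a\in X),\qquad \Gamma^c=\{a:(a,c)\in\Gamma\}\quad(c\in Q).\]

We write $MR$ for Morley rank and $R$ for Shelah's rank $R^\infty$. We write $U(X)$ for the supremum of the Lascar ranks of the global types containing $X$. The empty set has rank $-1$, and the zero polynomial has degree $-1$. Degree always means total degree.

\section{Pseudofinite Cardinality}

Let $M\models T$ be a pseudofinite ultraproduct. Following \cite{gms,vanabel}, we expand $M^{eq}$ to a structure $M^+$, in a language $L^+$, by adding the ordered field $\mathbb R^{\mathcal U}$ and, for each formula $\varphi(x,y)$, the function $b\mapsto|\varphi(M,b)|$. Imaginary sets are counted by forming the corresponding quotients in almost all factors. To get results which are uniform in $M$, we treat all these expansions at once.

\begin{definition}
A \emph{size function} is a map $\chi$ from the definable sets of $\MM$ to an ordered field, such that the resulting $L^+$-structure $(\MM,\chi)$ is elementarily equivalent to $M^+$ for some pseudofinite ultraproduct $M\models T$.

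We require the universe of the field to be a subset of the cardinal $|\MM|$, so that the size functions form a set. Let $\Lambda$ be the product of their fields, one factor for each $\chi$. The \emph{size} of a definable set $X$ is $[X]=(\chi(X))_\chi\in\Lambda$.
\end{definition}

Each size function is a strong Euler characteristic in the sense of \cite{ks}.

\begin{lemma}
\label{counting}
\begin{enumerate}
\item Size is additive on disjoint unions, and it is the usual cardinality on finite sets. If $X\ne\emptyset$ then $[X]$ is a unit of $\Lambda$.
\item If $\Gamma\subseteq X\times Q$ is definable and $[\Gamma_a]=s$ for all $a\in X$, then $[\Gamma]=s[X]$. The same holds with the two factors exchanged.
\item An $L^+$-sentence which holds in every $(\MM,\chi)$ holds in $M^+$ for every pseudofinite ultraproduct $M\models T$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each coordinate, 1 and 2 are expressed by $L^+$-sentences which hold in finite structures. For 3, take a special model of $\mathrm{Th}(M^+)$ of cardinality $|\MM|$. Its reduct to the original sorts and language is a special model of $T$, and so is isomorphic to $\MM$. Thus $M^+\equiv(\MM,\chi)$ for some $\chi$.
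\end{proof}

The next definition records the uniformity which we shall prove.

\begin{definition}
\label{counts}
Let $\cD$ be a family of definable sets. We say that $T$ \emph{counts rationally in $\cD$} if for every formula $\varphi(x,y)$ there are parameter-free formulas $\kappa(w)$, $\theta_1(v_1,w),\dots,\theta_k(v_k,w)$, $\pi_1(y,w),\dots,\pi_r(y,w)$ and functions $F_1,\dots,F_r\in\QQ(X_1,\dots,X_k)$ such that:
\begin{itemize}
\item for some $e\in\kappa(\MM)$, the sets $\theta_j(\MM,e)$ are distinct members of $\cD$;
\item for every pseudofinite ultraproduct $M\models T$ and every $d\in\kappa(M)$, the formulas $\pi_i(y,d)$ partition the sort of $y$, and $M\models\pi_i(b,d)$ implies
\[|\varphi(M,b)|=F_i(|\theta_1(M,d)|,\dots,|\theta_k(M,d)|),\]
with nonzero denominator.
\end{itemize}
We say \emph{polynomially} if the $F_i$ can be taken to be polynomials. We add \emph{with correct degrees} if $\kappa(d)\wedge\pi_i(b,d)$ also implies $\deg F_i=U(\varphi(x,b))$.
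\end{definition}

Fix a small model $M_0\prec\MM$. We shall say how to choose it in the proof of the main theorem.

\begin{definition}
A property of definable sets holds \emph{near} $X=\varphi(\MM,b)$ if there is $\psi(y)\in\tp(b/M_0)$ such that $\varphi(\MM,b')$ has the property for every $b'\in\psi(\MM)$. We use the same term for a finite tuple of definable sets, written with a common parameter $b$. A function $h$ on definable sets is \emph{locally constant at $X$} if it takes the value $h(X)$ near $X$.
\end{definition}

This does not depend on how $X$ is presented. If also $X=\varphi'(\MM,c)$, replace $\psi(y)$ by $\exists y\,(\psi(y)\wedge\forall x\,(\varphi(x,y)\leftrightarrow\varphi'(x,z)))$. A first-order property of a tuple of sets, such as an inclusion or being a partition, holds near the tuple as soon as it holds of the tuple.

\begin{lemma}
\label{fibers}
Let $\Gamma\subseteq X\times Q$ be definable.
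\begin{enumerate}
\item If a property holds near every fiber $\Gamma_a$, then the statement ``every fiber over $X$ has the property'' holds near $(\Gamma,X,Q)$.
\item If $h$ is locally constant at every $\Gamma_a$, then $X$ has a finite definable partition such that $h(\Gamma_a)$ is constant on each part.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ be a parameter for all three sets, with $X=\xi(\MM,b)$. For each $a\in X$ choose $\psi_a(x,y)\in\tp(ab/M_0)$ witnessing the hypothesis. By saturation, finitely many formulas $\psi_{a_i}(x,b)$ cover $X$. This gives 2. The formula $\forall x\,(\xi(x,y)\to\bigvee_i\psi_{a_i}(x,y))$ witnesses 1.
\end{proof}

Whenever we evaluate a rational function in $\Lambda$, it is understood that its denominator takes a unit value.

\begin{lemma}
\label{descent}
Suppose that size is locally constant at every definable set.
\begin{enumerate}
\item For each $\varphi(x,y)$, the relation $[\varphi(\MM,b)]=[\varphi(\MM,b')]$ is $\emptyset$-definable and has finitely many classes.
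\item For each rational function $F$ over $\QQ$ and all formulas $\varphi,\theta_1,\dots,\theta_k$, the condition
$[\varphi(\MM,b)]=F([\theta_1(\MM,d)],\dots,[\theta_k(\MM,d)])$ on $(b,d)$ is $\emptyset$-definable.
\item If every $[X]$ is a rational function (a polynomial) over $\QQ$ of sizes of members of $\cD$, then $T$ counts rationally (polynomially) in $\cD$. If $U$ is also locally constant everywhere, and the polynomial for $X$ can always be chosen of degree $U(X)$, then $T$ counts with correct degrees.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{fibers}.2, the relation in 1 is definable and has finitely many classes. The condition in 2 depends only on the classes of $b$ and $d$ under finitely many such relations, so it too is definable. Automorphisms of $\MM$ permute the size functions. Hence both conditions are invariant, and so $\emptyset$-definable.

For 3, write the finitely many sizes of instances of $\varphi$ as
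\[F_i([\theta_1(\MM,e)],\dots,[\theta_k(\MM,e)])\qquad(i=1,\dots,r),\]
where the $\theta_j(\MM,e)$ are distinct members of $\cD$. Let $\pi_i(y,w)$ define the condition in 2 for $F_i$. Make these formulas disjoint, and let $\kappa(w)$ be $\forall y\bigvee_i\pi_i(y,w)$. Then $e\in\kappa(\MM)$, and Lemma \ref{counting}.3 gives the second clause of Definition \ref{counts}.

For the last statement, the same argument shows that $U(\varphi(x,b))$ takes finitely many values, each on a $\emptyset$-definable set. Choose one $F_i$ for each pair of a size and a rank which occurs, and include the condition $U(\varphi(x,y))=\deg F_i$ in $\pi_i$.
\end{proof}

\section{Non-multidimensional Theories}

A stable theory is \emph{non-multidimensional} if there is a bound on the size of a family of pairwise orthogonal non-algebraic stationary types. Equivalently, there is a small model such that every non-algebraic global type is nonorthogonal to a type over that model. A \emph{dimension} is a nonorthogonality class of regular global types. A stable theory is \emph{unidimensional} if no two non-algebraic global types are orthogonal.

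A stationary type is \emph{minimal} if it has $U$-rank 1. A definable set or global type is \emph{weakly minimal} if it has $R$-rank 1. For a definable set $X$, this is the same as $U(X)=1$. The next two facts collect standard material from \cite{baldwin,pillaybook}.

\begin{fact}
\label{rankfact}
Let $\rk$ be $R$ in a superstable theory, or $MR$ in a totally transcendental theory. Every nonempty definable set has an ordinal rank, which is $0$ exactly when the set is finite. The rank of a finite union is the maximum of the ranks, and the rank of a type is the least rank of a set in it. An extension of a type forks exactly when its rank is smaller. If $c\in\acl(Aa)$ then $\rk(c/A)\le\rk(a/A)$.
\end{fact}

\begin{fact}
\label{orthfact}
Let $T$ be superstable, and let $p,q,q'$ be non-algebraic global types.
\begin{enumerate}
\item If $p\not\perp q$, then any small set lies in a small model $N$ over which $p$ and $q$ do not fork and for which some $a\models p|N$ and $c\models q|N$ are dependent over $N$. If $q$ is minimal then $c\in\acl(Na)$.
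\item If $q$ is regular, $p\not\perp q$ and $q\not\perp q'$, then $p\not\perp q'$. Minimal types are regular.
\item If $U(p)$ is finite, then $p$ is nonorthogonal to a minimal type.
\item If $T$ is totally transcendental, then $p$ is nonorthogonal to a regular type of Morley rank at most $MR(p)$.
\item Suppose that $p,q$ are nonorthogonal minimal types which do not fork over a model $N$, and that $p$ has trivial pregeometry. If $a\models p|N$, then $q|N$ is realized in $\acl(Na)$.
\end{enumerate}
\end{fact}

The following deeper results are needed only to bound the number of variables when $T$ is not totally transcendental.

\begin{fact}
\label{groupfact}
Let $T$ be superstable.
\begin{enumerate}
\item (Buechler \cite{buechler}.) A weakly minimal type is locally modular or has Morley rank 1.
\item (Hrushovski \cite{hrlm}; see \cite[Chapter 5]{pillaybook}.) A nontrivial locally modular minimal type is nonorthogonal to the generic type of a connected type-definable group of $U$-rank 1.
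\end{enumerate}
\end{fact}

\begin{corollary}
\label{groupcor}
Let $T$ be superstable, and let $p$ be a nontrivial weakly minimal global type which is not of Morley rank 1. Then there are a weakly minimal definable group $G$ and a global type $q\not\perp p$ with $G\in q$. Every definable subset of $G$ has size in $\QQ+\QQ\cdot[G]$.
\end{corollary}
\begin{proof}
Let $H$ be the group given by Fact \ref{groupfact}, with generic type $q$. Suitable realizations of $p$ and $q$ are interalgebraic over a model, so $q$ contains a weakly minimal set $W$. By stability, $H$ is an intersection of definable subgroups of a definable group, and we may take $W$ inside that group. Finitely many translates of $W$ cover $H$. By compactness they cover a definable group $G\supseteq H$, which is therefore weakly minimal.

Let $Y\subseteq G$ be definable. Since $G$ is stable, it has a definable subgroup of finite index such that for each coset $C$, one of $C\cap Y$ and $C\setminus Y$ is non-generic. Non-generic definable subsets of $G$ have smaller $R$-rank, so they are finite. Hence $Y$ differs from a union of these cosets by a finite set.
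\end{proof}

\begin{lemma}
\label{approx}
Let $T$ be superstable, let $Q\neq\emptyset$ be $M_0$-definable, and let $Y\subseteq Q$ be definable. There is an $M_0$-definable $Y_0\subseteq Q$ with $R(Y\triangle Y_0)<R(Q)$.
\end{lemma}
\begin{proof}
By definability of types, some $M_0$-definable $Y_0\subseteq Q$ has the same points in $M_0$ as $Y$. A global type containing $Y\triangle Y_0$ is not finitely satisfiable in $M_0$. So it forks over $M_0$ and has rank less than $R(Q)$. By compactness, $Y\triangle Y_0$ is covered by finitely many sets of rank less than $R(Q)$.
\end{proof}

\section{Main Theorem}

\begin{theorem}
\label{main}
Let $T$ be a complete, pseudofinite, superstable, non-multi\-di\-men\-sion\-al theory.
\begin{enumerate}
\item For every formula $\varphi(x,y)$ there is a $\emptyset$-definable equivalence relation $E$ with finitely many classes such that, in every pseudofinite ultraproduct $M\models T$, $E(b,b')$ implies $|\varphi(M,b)|=|\varphi(M,b')|$.
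\item If $T$ is totally transcendental, then it counts rationally in a family $\cD$ with one member for each dimension. If moreover every type has finite $U$-rank, it counts polynomially in such a family.
\item If every non-algebraic global type is nonorthogonal to a weakly minimal type, then $T$ counts polynomially, with correct degrees, in a family $\cD$ of weakly minimal sets. If moreover $T$ has $n<\omega$ dimensions and is countable or totally transcendental, then $\cD$ can be chosen with at most $n$ members.
\end{enumerate}
\end{theorem}

We first outline the proof. Let $p$ be a global type containing the set to be counted. It is nonorthogonal to a type $q$ over $M_0$ of no greater rank. This gives a definable relation $\Gamma$ between sets $X\in p$ and $Q\in q$, whose fibers over realizations of $p$ and $q$ have smaller rank. We would like to compute $[X]$ by counting $\Gamma$ in two ways. But the other fibers of $\Gamma$ need not have smaller rank, since rank is not definable. So we prove by induction a stronger statement, which concerns all subsets of all nearby sets. This statement spreads from one fiber to a definable set of fibers. We run the induction once, for an abstract class $\cP$, and then apply it to several classes.

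For the rest of this section $T$ is superstable, and $\rk$ is as in Fact \ref{rankfact}.

\begin{definition}
Let $\cP$ be a class of definable sets which contains the finite sets and is closed under finite disjoint unions. A definable set $X$ is \emph{tame} (for $\cP$) if the property ``every definable subset belongs to $\cP$'' holds near $X$.

A \emph{tame correspondence from $X$} is a definable $\Gamma\subseteq X\times Q$ such that $Q$ and all fibers $\Gamma_a$ and $\Gamma^c$ are tame, and every $\Gamma_a$ is nonempty. It is \emph{finite} if there is a finite bound on the number of elements of the fibers $\Gamma_a$.
\end{definition}

Finite sets are tame. So are definable subsets of tame sets, and finite unions of tame sets. Hence, by compactness, $X$ is tame as soon as every global type containing $X$ contains a tame set. Also, tameness itself holds near every tame set, with the same witnessing formula.

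\begin{proposition}
\label{induction}
Let $\cP$ be as above. Let $\cQ$ be a collection of pairs $(q,Q)$, where $q$ is a global type, $Q\in q$ and $\rk(Q)=\rk(q)$. Assume the following.
\begin{enumerate}
\item[(a)] For every non-algebraic global type $p$, there is $(q,Q)\in\cQ$ with $p\not\perp q$ and $\rk(q)\le\rk(p)$.
\item[(b)] If $(q,Q)\in\cQ$ and all sets of rank less than $\rk(Q)$ are tame, then $Q$ is tame.
\item[(c)] If there is a tame correspondence from $X$, then $X\in\cP$.
\end{enumerate}
Then every definable set is tame, and so belongs to $\cP$. If all the types in $\cQ$ are minimal, it is enough to assume (c) for finite tame correspondences.
\end{proposition}
\begin{proof}
We first note that in (c) the set $X$ is in fact tame. By Lemma \ref{fibers}.1, applied to both projections, being a (finite) tame correspondence holds near $(\Gamma,X,Q)$. And a (finite) tame correspondence from a set restricts to one from any definable subset. So (c) applies to every definable subset of every set near $X$.

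We now use induction on $\alpha$ to show that sets of rank $\alpha$ are tame. Sets of rank 0 are finite, so let $\alpha>0$. Types of smaller rank contain tame sets by induction. It remains to find a tame set in a given global type $p$ of rank $\alpha$.

Take $(q,Q)$ as in (a). By (b), $Q$ is tame. Choose $N,a,c$ as in Fact \ref{orthfact}.1, with $N$ containing $M_0$ and the parameters of $Q$. Then
\[\rk(a/Nc)<\alpha\qquad\mbox{and}\qquad\rk(c/Na)<\rk(q)\le\alpha.\]
So there is a formula $\gamma(x,z)\in\tp(ac/N)$, implying $z\in Q$, such that $\gamma(a,\MM)$ and $\gamma(\MM,c)$ have rank less than $\alpha$. These two sets are tame, so tameness holds near them. Thus there are $\psi_1(x)\in\tp(a/N)$ and $\psi_2(z)\in\tp(c/N)$ such that $\gamma(a',\MM)$ is tame for every $a'\models\psi_1$, and $\gamma(\MM,c')$ is tame for every $c'\models\psi_2$. If $q$ is minimal, we may take $\gamma(a,\MM)$ finite and let $\psi_1$ specify its number of elements.

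Let $\Gamma$ be defined by $\gamma\wedge\psi_1\wedge\psi_2$, and let $X$ be its projection to the first coordinate. Then $X\in p$, since $X$ is $N$-definable and contains $a$. Moreover $\Gamma\subseteq X\times Q$ is a tame correspondence, and it is finite if $q$ is minimal. By the first paragraph, $X$ is tame.
\end{proof}

We next verify (c) for the classes which we need. For a $\QQ$-subalgebra $K\subseteq\Lambda$, let $\cP_K$ be the class of definable $X$ such that size is locally constant at $X$ and $[X]\in K$. This class contains the finite sets and is closed under finite disjoint unions.

\begin{lemma}
\label{double}
The class $\cP_K$ satisfies (c) for finite tame correspondences. It satisfies (c) in full if $K$ contains the inverse of each unit of $\Lambda$ which lies in $K$.
\end{lemma}
\begin{proof}
Let $\Gamma\subseteq X\times Q$ be a tame correspondence, with $X\ne\emptyset$. By Lemma \ref{fibers}.2 we may partition $X$ and assume that all the $\Gamma_a$ have the same size $s\in K$. This is a unit of $\Lambda$, and it is a positive integer if $\Gamma$ is a finite correspondence. In either case of the lemma, $s^{-1}\in K$.

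Now partition $Q$ into definable sets $Q_1,\dots,Q_m$ such that $[\Gamma^c]$ has a constant value $r_i\in K$ on $Q_i$. Each $Q_i$ belongs to $\cP_K$, because $Q$ is tame. By Lemma \ref{counting},
\begin{equation}
\label{key}
[X]=s^{-1}\sum_{i=1}^m r_i[Q_i]\in K.
\end{equation}
Near $(\Gamma,X,Q,Q_1,\dots,Q_m)$, the $Q_i$ still partition $Q$ and keep their sizes. By Lemma \ref{fibers}.1, the fibers keep the sizes $s$ and $r_i$. So (\ref{key}) shows that size is locally constant at $X$.
\end{proof}

Call a polynomial over $\QQ$ \emph{positive} if all its nonzero terms of highest degree have positive coefficients. Sums and products of positive polynomials are positive, and there is no cancellation in highest degree. Let $\cP_{wm}$ be the class of definable $X$ such that:
\begin{itemize}
\item both size and $U$ are locally constant at $X$, and $U(X)$ is finite;
\item $[X]$ is a positive polynomial of degree $U(X)$ in sizes of weakly minimal sets.
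\end{itemize}
This class also contains the finite sets and is closed under finite disjoint unions.

\begin{lemma}
\label{doublewm}
The class $\cP_{wm}$ satisfies (c) for finite tame correspondences.
\end{lemma}
\begin{proof}
As before, we may assume that $X\neq\emptyset$ and that every $\Gamma_a$ has exactly $s$ elements. Discard from $Q$ the points with empty fiber. Partition the rest into nonempty definable sets $Q_i$ on which $\Gamma^c$ has constant size $r_i$ and constant $U$-rank $n_i$. Let $A$ be a small set over which all these sets are defined.

If $(a,c)\in\Gamma$, then $c\in\acl(Aa)$, and both $U(a/Ac)$ and $U(c/A)$ are finite. The Lascar inequalities give $U(a/A)=U(a/Ac)+U(c/A)$. Therefore
\[U(X)=\max_i\,(n_i+U(Q_i)).\]
Each $r_i$ is a positive polynomial of degree $n_i$ in sizes of weakly minimal sets, and each $[Q_i]$ is one of degree $U(Q_i)$. So (\ref{key}) expresses $[X]$ as a positive polynomial of degree $U(X)$. By Lemma \ref{fibers}.1, the formulas for $[X]$ and $U(X)$ remain valid, with the same values, near $(\Gamma,X,Q,Q_1,\dots,Q_m)$.
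\end{proof}

Two further lemmas reduce the number of variables. Given a family $\cD$ of weakly minimal sets, let $V_\cD\subseteq\Lambda$ be the $\QQ$-span of $1$ and the sizes of the members of $\cD$. Say that $\cD$ \emph{covers} a weakly minimal global type $p$ if $p$ contains a set all of whose definable subsets have size in $V_\cD$.

\begin{lemma}
\label{cover}
\begin{enumerate}
\item If $p,q$ are nonorthogonal weakly minimal types and $\cD$ covers $q$, then $\cD$ covers $p$.
\item If $W$ is weakly minimal and $\cD$ covers every non-algebraic global type containing $W$, then $[W]\in V_\cD$.
\item If $\cD$ covers every weakly minimal type and $X\in\cP_{wm}$, then $[X]$ is a polynomial over $\QQ$ of degree $U(X)$ in sizes of members of $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $Q\in q$ witness that $q$ is covered. Suitable realizations of $p$ and $q$ are interalgebraic over a model. So there are $X\in p$ and a definable $\Gamma\subseteq X\times Q$ projecting onto $X$, with a finite bound on all fibers. Let $Y\subseteq X$ be definable. We may partition $Y$ and assume that $\Gamma_a$ has exactly $s$ elements for each $a\in Y$. Put $Q_i=\{c\in Q:|\Gamma^c\cap Y|=i\}$. Then $s[Y]=\sum_i i[Q_i]\in V_\cD$.

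2. By compactness, $W$ is covered by finitely many sets all of whose definable subsets have size in $V_\cD$. Here we use singletons for the algebraic types. Now refine this cover to a partition of $W$.

3. Assume $X\ne\emptyset$. Write $[X]=F([W_1],\dots,[W_k])$ as in the definition of $\cP_{wm}$, and let $F^*$ be the homogeneous part of $F$ of highest degree. By 2, we have $[W_i]=\ell_i([D_1],\dots,[D_m])+a_i$ for some $D_j\in\cD$, rational linear forms $\ell_i$ and rational numbers $a_i$. Substituting gives a polynomial whose part of degree $U(X)$ is $F^*(\ell_1,\dots,\ell_k)$, and we must see that this is nonzero. For any size function $\chi$,
\[\ell_i(\chi(D_1),\dots,\chi(D_m))=\chi(W_i)-a_i>0,\]
because $W_i$ is infinite. Since $F^*$ has positive coefficients, $F^*(\ell_1,\dots,\ell_k)$ takes a positive value at this point.
\end{proof}

\begin{lemma}
\label{variables}
Suppose that $T$ has $n<\omega$ dimensions and is countable or totally transcendental. Then some family of at most $n$ weakly minimal sets covers every weakly minimal type.
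\end{lemma}
\begin{proof}
We start with $\cD=\emptyset$. By Lemma \ref{cover}.1, whether a weakly minimal type is covered depends only on its dimension. So it suffices to show that, while some weakly minimal type is uncovered, we can cover a new one by adding a single set to $\cD$.

Let $W$ be a weakly minimal set in an uncovered type. Let $S$ be the set of uncovered non-algebraic global types containing $W$. It is closed and nonempty. Suppose first that it has an isolated point $p$, as it must if $T$ is totally transcendental. Let $D\subseteq W$ isolate $p$ in $S$. For each definable $Y\subseteq D$, one of $Y$ and $D\setminus Y$ lies in no type of $S$, and so has size in $V_\cD$ by Lemma \ref{cover}.2. Thus $\cD\cup\{D\}$ covers $p$.

Otherwise $T$ is countable and $S$ is perfect, hence uncountable. Since there are finitely many dimensions, some $p\in S$ is nonorthogonal to uncountably many members of $S$. Let $N$ be a countable model over which $W$ is defined. The members of $S$ do not fork over $N$, so their restrictions to $N$ are distinct. As $\acl(Na)$ is countable for $a\models p|N$, Fact \ref{orthfact}.5 shows that $p$ is nontrivial. Also $p$ is not of Morley rank 1, since it is not isolated in $S$. Take $G$ and $q$ from Corollary \ref{groupcor}. Then $\cD\cup\{G\}$ covers $q$, and hence $p$.
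\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. We use $\rk=R$. For each positive value $\alpha$ of $R$, choose a maximal pairwise orthogonal family of global types of rank $\alpha$. There are boundedly many values $\alpha$, and each family is small by non-multidimensionality. So we can choose $M_0$ such that none of the chosen types forks over $M_0$. Each chosen type $q$ then contains an $M_0$-definable set $Q$ of the same rank. Let $\cQ$ consist of these pairs. Condition (a) of Proposition \ref{induction} holds by maximality.

Take $\cP=\cP_\Lambda$. Lemma \ref{double} gives (c). For (b), as $Q$ is $M_0$-definable, we need only show that each definable $Y\subseteq Q$ belongs to $\cP$. With $Y_0$ as in Lemma \ref{approx},
\[[Y]=[Y_0]+[Y\setminus Y_0]-[Y_0\setminus Y].\]
The set $Y_0$ is $M_0$-definable, and the other two sets on the right have smaller rank than $Q$, so are tame. Hence size is locally constant at $Y$. By Proposition \ref{induction}, size is locally constant at every definable set. Now apply Lemmas \ref{descent}.1 and \ref{counting}.3.

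2. We use $\rk=MR$. In each dimension $j$, choose a regular type $q_j$ of least Morley rank. If all $U$-ranks are finite, we may take $q_j$ minimal. Indeed, $q_j$ is then nonorthogonal to a minimal type, whose Morley rank is at most $MR(q_j)$ by Facts \ref{orthfact}.1 and \ref{rankfact}. Choose $D_j\in q_j$ of the same Morley rank and of Morley degree 1. The family $\cD$ of these sets is small, so we may choose $M_0$ to contain their parameters. Let $\cQ$ consist of the pairs $(q_j,D_j)$. Condition (a) follows from Fact \ref{orthfact}.4 and \ref{orthfact}.2.

Let $K_0\subseteq\Lambda$ be the $\QQ$-algebra generated by the $[D_j]$. In the case of finite $U$-rank, put $K=K_0$. Otherwise put
\[K=\{r/s: r,s\in K_0\mbox{ and }s\mbox{ is a unit of }\Lambda\}.\]
Take $\cP=\cP_K$. In both cases Lemma \ref{double} gives the required form of (c). Condition (b) holds because, for every definable $Y\subseteq D_j$, either $Y$ or $D_j\setminus Y$ has smaller Morley rank than $D_j$. Proposition \ref{induction} and Lemma \ref{descent}.3 finish the proof.

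3. Take $\rk=R$ and $M_0$ as in part 1, but keep in $\cQ$ only the pairs of rank 1. Condition (a) follows from the hypothesis and Fact \ref{orthfact}.2. Take $\cP=\cP_{wm}$, so that Lemma \ref{doublewm} gives (c) for finite correspondences.

For (b), let $Y\subseteq Q$ be infinite and definable. By Lemma \ref{approx}, it differs from an $M_0$-definable $Y_0\subseteq Q$ by a finite set. The numbers of elements of $Y\setminus Y_0$ and $Y_0\setminus Y$ are constant near $Y$. So size and $U$ are locally constant at $Y$. Since $Y$ is itself weakly minimal, $Y\in\cP_{wm}$.

By Proposition \ref{induction}, every definable set is in $\cP_{wm}$. By Lemmas \ref{cover}.3 and \ref{descent}.3, $T$ counts polynomially with correct degrees in any family $\cD$ which covers all weakly minimal types. The family of all weakly minimal sets does so. Lemma \ref{variables} gives the last assertion.
\end{proof}

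Suppose that every non-algebraic type of a superstable $T$ is nonorthogonal to the generic type of one of the strongly minimal sets $D_1,\dots,D_n$. These sets cover all weakly minimal types, by Lemma \ref{cover}.1. So $T$ counts polynomially, with correct degrees, in $D_1,\dots,D_n$ themselves. This is the multivariable statement suggested in \cite{pillay}. With one dimension we obtain the following.

\begin{corollary}
\label{unidim}
Let $T$ be stable and unidimensional, and either countable or totally transcendental. Let $\theta(v,w)$ and $\varphi(x,y)$ be formulas. There are $F_1,\dots,F_r\in\QQ[X]$ and formulas $\pi_1(y,w),\dots,\pi_r(y,w)$ with the following property. If $M\models T$ is a pseudofinite ultraproduct and $D=\theta(M,d)$ is weakly minimal, then the $\pi_i(y,d)$ partition the sort of $y$, and
\[M\models\pi_i(b,d)\iff|\varphi(M,b)|=F_i(|D|).\]
In that case $\deg F_i=U(\varphi(x,b))$.
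\end{corollary}
\begin{proof}
By Hrushovski's theorem \cite{hruni}, $T$ is superstable. An infinite definable set of least rank is weakly minimal, so Theorem \ref{main}.3 applies with $n=1$. Its proof gives a weakly minimal $D_0$ such that each $[X]$ is a polynomial of degree $U(X)$ in $[D_0]$. It also shows that $U$-rank is definable, so weak minimality of $\theta(\MM,d)$ is a $\emptyset$-definable condition on $d$.

Finitely many polynomials $G$ account for the instances of $\varphi$. Finitely many linear polynomials $aX+a'$, with $a\ne0$, account for the weakly minimal instances of $\theta$. Let $F_1,\dots,F_r$ list the polynomials $G((X-a')/a)$ without repetition. By Lemma \ref{descent}.2, there is a formula $\pi_i(y,w)$ expressing
\[[\varphi(\MM,y)]=F_i([\theta(\MM,w)])\quad\mbox{and}\quad U(\varphi(x,y))=\deg F_i.\]
When $\theta(\MM,d)$ is weakly minimal, every $b$ satisfies some $\pi_i(y,d)$. Transfer to $M$ by Lemma \ref{counting}.3. Distinct polynomials over $\QQ$ take distinct values at the infinite number $|D|$, which gives both the disjointness and the equivalence.
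\end{proof}

An uncountably categorical theory is $\omega$-stable and unidimensional, and in it $U$-rank equals Morley rank. So Corollary \ref{unidim} contains Fact \ref{va}.

\section{Additional Results}

We first record what Theorem \ref{main} says about finite structures. No zero-one law is assumed.

\begin{proposition}
Let $\mathcal C$ be a class of finite structures all of whose infinite ultraproducts are superstable and non-multidimensional. For every $\varphi(x,y)$ there is $n$ such that in each $M\in\mathcal C$ the sets $\varphi(M,b)$ have at most $n$ different cardinalities. In the terminology of \cite{amsw}, $\mathcal C$ is a weak multidimensional exact class.
\end{proposition}
\begin{proof}
Otherwise, choose for each $n$ a member of $\mathcal C$ in which more than $n$ cardinalities occur. A nonprincipal ultraproduct of these structures contradicts Theorem \ref{main}.1.
\end{proof}

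The rest of the paper concerns the limits of Theorem \ref{main}. Modules are stable and non-multidimensional, and they need not be superstable. Since finite abelian groups have exact counting \cite{amsw}, it is natural to expect part 1 to hold for all stable non-multidimensional theories. It does not. In the finite structures below, the differences in cardinality come from the last term of a long sequence. The limit theory has enough symmetry to move every standard term of the sequence, but in each finite structure the last term stays fixed.

\begin{proposition}
\label{stableex}
There is a pseudofinite ultraproduct in a countable language whose theory $T_1$ is stable and non-multidimensional, and which has a definable function with infinite image whose fibers have pairwise different cardinalities.
\end{proposition}
\begin{proof}
There are three sorts $B,C,P$. The sorts $B$ and $C$ are $\mathbb F_2$-vector spaces, with linear maps $s_n,t_n:C\to B$ for $n\in\omega$. There are maps $f_n:P\to B$ for $n\in\omega$, and a map $C\times P\to P$, written $(c,x)\mapsto g_cx$. Put $f(x)=(f_n(x))_{n\in\omega}$ and
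\[Z=\{z\in B^\omega:z_n\ne z_{n+1}\mbox{ for all }n\}.\]
Call $n$ \emph{active} for $c\in C$ if $s_n(c)\ne t_n(c)$, while $s_m(c)=t_m(c)$ for each $m\in\omega$ adjacent to $n$. Define $\tau_c:Z\to Z$ as follows. If $n$ is active for $c$, and no term of $z$ adjacent to $z_n$ lies in $\{s_n(c),t_n(c)\}$, apply the transposition of $s_n(c)$ and $t_n(c)$ to $z_n$. Leave the other terms unchanged. No two active indices are adjacent, so $\tau_c$ is an involution of $Z$.

Consider the following conditions, each of which is a first-order scheme.
\begin{enumerate}
\item[(A1)] $B$ is infinite, and each map $(s_0,t_0,\dots,s_n,t_n):C\to B^{2n+2}$ is onto.
\item[(A2)] $f(x)\in Z$, $f(g_cx)=\tau_cf(x)$ and $g_cg_cx=x$.
\item[(A3)] If $k\ge1$ and $c_i\ne c_{i+1}$ for $1\le i<k$, then $g_{c_1}\cdots g_{c_k}$ has no fixed point.
\item[(A4)] Given $b_0,\dots,b_n\in B$ with adjacent terms distinct, and $x_1,\dots,x_k\in P$, there is $x$ with $f_i(x)=b_i$ for $i\le n$ which is not the image of any $x_j$ under a product of at most $k$ maps $g_c$.
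\end{enumerate}

\emph{The finite structures.} For $\ell\ge3$, let $B=\mathbb F_2^\ell$ and $C=B^{2\ell}$. Let $s_n,t_n$ be the coordinate maps for $n<\ell$, and zero for $n\ge\ell$. Fix a bijection $w:B\to\{1,\dots,2^\ell\}$. The free product of $|C|$ groups of order 2 is infinite and residually finite. So it has a finite quotient $H$, generated by involutions $h_c$ for $c\in C$, in which no nonempty reduced word of length at most $\ell$ is trivial, and with $|H|>\ell(|C|+1)^\ell$.

Let $P$ consist of the triples $(z,i,h)$, where $z=(z_0,\dots,z_\ell)\in B^{\ell+1}$ has adjacent terms distinct, $1\le i\le w(z_\ell)$, and $h\in H$. Let $f_n(z,i,h)$ be $z_n$ for $n\le\ell$ and $0$ otherwise. Put
\[g_c(z,i,h)=(\tau_cz,\,i,\,h_ch),\]
where $\tau_c$ is defined by the same rule as above. This makes sense because $\ell$ is never active, so $\tau_c$ fixes $z_\ell$. Each instance of (A1)--(A4) holds for large $\ell$. Let $T_1$ be the theory of a nonprincipal ultraproduct of these structures.

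Let $m_n(b)$ be the number of tuples $(z_n,\dots,z_\ell,i)$ as above with $z_n=b$. Then $m_\ell=w$, and
\[m_n(b)=\Big(\sum_{b'\in B}m_{n+1}(b')\Big)-m_{n+1}(b).\]
By downward induction, $m_0$ is injective. Since $|f_0^{-1}(b)|=|H|\,m_0(b)$, the fibers of $f_0$ have pairwise different cardinalities in each finite structure, and hence in the ultraproduct.

\emph{Types.} Now work in $\MM\models T_1$. Let $A$ be its reduct to the sorts $B$ and $C$. By an \emph{orbit} we mean an orbit of the group generated by all the $g_c$. We claim:
\begin{itemize}
\item[$(*)$] If $a$ is a small tuple from $A$, and $(x_i)$ is a small tuple of points of $P$ in pairwise distinct orbits, then $\tp(a,(x_i))$ is determined by the type of $(a,(f(x_i)))$ in $A$.
\end{itemize}
Suppose that $(a,(x_i))$ and $(a',(x_i'))$ have the same data. By (A2) and (A3), they generate isomorphic substructures. We check that these isomorphisms have the back-and-forth property. An element of $A$ can be added by saturation of $A$. A point $g_{c_1}\cdots g_{c_k}x_i$ is added by adding $c_1,\dots,c_k$. For a point $x$ in a new orbit, first add $f(x)$, matching it with some $z'\in Z$. By (A4) and saturation, there is $x'$ outside the orbits of the $x_i'$ with $f(x')=z'$. This proves $(*)$.

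\emph{Stability.} The reduct $A$ is an abelian structure. So it is stable, and its formulas are Boolean combinations of positive primitive formulas (see \cite[Chapter 4]{pillaybook}). Let $N$ be a model of size $2^{\aleph_0}$. It is generated by $A(N)$ together with one point of $N$ from each orbit which meets $N$. By $(*)$, the type over $N$ of a tuple from $A$ is determined by its type in $A$ over $A(N)$. The type over $N$ of a point $x$ whose orbit misses $N$ is determined by the type of $f(x)$ in $A$ over $A(N)$. Every other point of $P$ is definable from $N$ and a finite tuple from $C$. So there are at most $2^{\aleph_0}$ one-types over $N$, and $T_1$ is stable.

\emph{Non-multidimensionality.} Fix a small model $M_0$, and let $p$ be a non-algebraic global type in any sort of $\MM^{eq}$. Choose a small $N\succ M_0$ over which $p$ does not fork, and which is $|M_0|^+$-saturated and strongly $|M_0|^+$-homogeneous. Let $e\models p|N$. Then
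\[e\in\dcl(N,a,x_1,\dots,x_k)\]
for a finite tuple $a$ from $A$ and points $x_i$ in distinct orbits missing $N$. We make two adjustments which preserve this.

First, we may assume that $f(x_i)\in B(M_0)^\omega$. Let $z=f(x_i)$. By (A1) and saturation there is $c\in C$ such that $s_n(c)=t_n(c)=0$ for odd $n$, while for even $n$ we have $s_n(c)=z_n$ and $t_n(c)$ is an element of $B(M_0)$ different from $z_n$ and its neighbors. All even terms of $\tau_cz$ lie in $B(M_0)$. A second element $c'$ does the same for the odd terms, leaving the even ones unchanged. Replace $x_i$ by $g_{c'}g_cx_i$, and append $c,c'$ to $a$.

Second, consider the positive primitive definable subgroups $J$ such that $a+J$ meets $A(N)$. These cosets are defined over $A(N)$ and all contain $a$. By saturation they have a common point in $A(N)$. Subtracting it from $a$, we may assume that $a$ lies in every such $J$. Then for positive primitive $\psi$ and $b$ in $A(N)$,
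\[\psi(a,b)\iff\psi(a,0)\wedge\psi(0,b).\]
Indeed, if $\psi(a,b)$ holds, then the coset defined by $\psi(x,b)$ meets $A(N)$, so $\psi(a,0)$ holds. The rest follows by linearity. Thus the type of $a$ in $A$ over $A(N)$ is invariant under all automorphisms of $A(N)$.

By $(*)$, $\tp(a,x_1,\dots,x_k/N)$ is now invariant under $\mathrm{Aut}(N/M_0)$. So it is definable over $M_0$, and does not fork over $M_0$. It is nonorthogonal to $p$, because $e\in\dcl(N,a,x_1,\dots,x_k)\setminus\acl(N)$. Hence every non-algebraic global type is nonorthogonal to a type over $M_0$.
\end{proof}

Next we show that the rational functions in Theorem \ref{main}.2 cannot be replaced by polynomials, however the variables are chosen. Recall that definable sets may be imaginary.

\begin{proposition}
\label{denomex}
There is a pseudofinite $\omega$-stable theory $T_2$ with two dimensions which does not count polynomially in any finite family of definable sets.
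\end{proposition}
\begin{proof}
Take two $\mathbb F_2$-vector spaces $B$ and $V$, with linear maps $\iota_n:B\to V$ for $n\in\omega$. In the $\ell$-th finite structure, $B=\mathbb F_2^\ell$ and $V=B^\ell$. The map $\iota_n$ is the $n$-th coordinate inclusion for $n<\ell$, and zero otherwise. Let $T_2$ be the theory of a nonprincipal ultraproduct. In it the $\iota_n$ are injective and have independent images.

Let $N\prec\MM$ be countable, and choose a complement $B'$ of $B(N)$ in $B$. Then
\[V=V(N)\oplus\bigoplus_n\iota_n(B')\oplus V'\]
for some subspace $V'$. Any two choices of such complements, with bases, are related by an automorphism over $N$. So there is one non-algebraic type over $N$ in $B$, and one type outside $V(N)+\sum_n\iota_n(B)$. Every tuple is definable over $N$ from finitely many independent realizations of these two types. Hence $T_2$ is $\omega$-stable, and these two orthogonal regular types give its dimensions.

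Let $M\models T_2$ be a pseudofinite ultraproduct. Suppose that the cardinalities of all definable sets lie in the $\QQ$-algebra $S$ generated by finitely many of them. This is a Noetherian domain. For every $n$,
\[|V|=|B|^n\cdot\big|V/(\iota_0B+\dots+\iota_{n-1}B)\big|,\]
so the nonzero element $|V|$ lies in $\bigcap_n|B|^nS$. By Krull's intersection theorem, $|B|$ is a unit of $S$. But every element of $S$ is a rational multiple of a nonstandard integer, and the nonzero infinitesimal $1/|B|$ is not.
\end{proof}

Finally, one might expect that orthogonal strongly minimal sets can always be given different cardinalities, so that Theorem \ref{main} would have a converse, at least in finite rank. The next example shows otherwise. Its use of structure over a square to constrain finite cycles is in the spirit of Peretyat'kin's example \cite{per}.

\begin{proposition}
\label{converseex}
There is a pseudofinite multidimensional $\omega$-stable theory $T_3$ of finite $U$-rank which satisfies the conclusion of Theorem \ref{main}.1, and which counts polynomially, with correct degrees, in two strongly minimal sets.
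\end{proposition}
\begin{proof}
Our structures have an index sort $I$ and a uniformly definable family of disjoint abelian groups $V_i$, for $i\in I$, each with a distinguished element $e_i$. Let $i\in I$, and let $A$ be either $\ZZ/2\ZZ$ or one of the groups $V_j$. Define $k:V_i^2\to A$ as follows.
\begin{itemize}
\item If $A=\ZZ/2\ZZ$, then $k$ is $0$ on the diagonal and $1$ elsewhere.
\item If $A=V_j$, then $k$ is $e_j$ on the diagonal and $0$ elsewhere.
\end{itemize}
Uniformly in $(i,A)$, the structure has a \emph{bundle} $P_{i,A}\to V_i^2$, that is, a surjection together with a regular action of $A$ on each fiber. It also has $A$-equivariant permutations $\alpha,\beta$ of $P_{i,A}$ which lie over the translations by $\epsilon_1=(e_i,0)$ and $\epsilon_2=(0,e_i)$, and which satisfy
\begin{equation}
\label{curv}
\alpha\beta x=k(u)+\beta\alpha x\qquad\mbox{for $x$ over $u\in V_i^2$}.
\end{equation}
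These requirements form a single sentence in a finite language.

Let $O\subseteq V_i^2$ be an orbit under the two translations. Identify the part of the bundle over $O$ with $O\times A$, and write $\alpha(u,t)=(u+\epsilon_1,t+a(u))$ and $\beta(u,t)=(u+\epsilon_2,t+b(u))$. Then (\ref{curv}) becomes
\[k(u)=a(u+\epsilon_2)-a(u)-b(u+\epsilon_1)+b(u).\]
If $O$ is finite, this can be solved for $a$ and $b$ if and only if $\sum_{u\in O}k(u)=0$. Necessity follows by summing. For sufficiency, the possible right-hand sides form a group, and it contains every function with opposite values at two adjacent points and value zero elsewhere. Since $O$ is connected, these functions generate all functions with sum zero.

For a prime $\ell$, take $|I|=\ell$, $V_i=\ZZ/\ell\ZZ$ and $e_i=1$. The relevant sums are $\ell^2-\ell\in\ZZ/2\ZZ$ and $\ell e_j\in V_j$. Both vanish, so the bundles exist. Let $T_3$ be the theory of a nonprincipal ultraproduct of these structures.

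\emph{The theory.} In $\MM\models T_3$ each $V_i$ is a $\QQ$-vector space, and each orbit $O$ is a copy of $\ZZ^2$. Call the part of a bundle over one orbit a \emph{piece}. Once a point $x$ of a piece is chosen, each of its points is uniquely of the form $t+\alpha^m\beta^nx$, and (\ref{curv}) determines $\alpha$ and $\beta$ in these coordinates. So every automorphism of the reduct $(I,(V_i,e_i)_{i\in I})$ lifts to $\MM$. Moreover, the image of one point in each piece can be chosen freely in the appropriate fiber. If the automorphism fixes the reduct of a model $N$, we get a lift fixing $N$ by fixing a point of $N$ in each piece which meets $N$.

It follows that no new structure is induced on the reduct. So $I$ and the $V_i$ are pairwise orthogonal strongly minimal sets, and $T_3$ is multidimensional. A point in a piece which meets $N$ is definable from $N$ and an element of the acting group. The type over $N$ of any other point of a bundle is determined by the type of its indices and its projection. Hence $T_3$ is $\omega$-stable.

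Every element of $\MM^{eq}$ is definable from a finite sequence $c_1,\dots,c_m$ of the following kind. Each $c_r$ lies in a set, defined over the earlier terms, which is finite or in definable bijection with $I$ or some $V_i$. So $U$-rank is finite. If the element is not algebraic over $N$, consider the least $r$ such that it forks with $c_1,\dots,c_r$ over $N$. This shows that its type over $N$ is nonorthogonal to the generic type of $I$ or of some $V_i$.

\emph{Counting.} Let $M\models T_3$ be any pseudofinite ultraproduct. Almost all its factors satisfy the bundle axioms and have no element of order 2 in any $V_i$. In such a factor, let $n_i$ be the order of $e_i$, which is odd. If $v\in V_i\setminus\langle e_i\rangle$, then the orbit of $(0,v)$ has $n_i^2$ points and misses the diagonal. The function $k$ for $\ZZ/2\ZZ$ then has nonzero sum on this orbit, which is impossible. Thus $V_i$ is cyclic of order $n_i$, and $V_i^2$ is a single orbit. The function $k$ for $V_j$ now gives $n_ie_j=0$, so $n_j$ divides $n_i$. By symmetry, all the $V_i$ have the same cardinality.

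Therefore $[V_i]$ does not depend on $i\in I(\MM)$. Definable subsets of $I$ and of the $V_i$ are finite or cofinite, so these sets are tame for $\cP_{wm}$, for any choice of $M_0$. Apply Proposition \ref{induction} and Lemma \ref{doublewm}, with $\cQ$ consisting of these sets and their generic types. We find that every definable set belongs to $\cP_{wm}$. For any one index $i_0$, the family $\{I,V_{i_0}\}$ covers every weakly minimal type, by Lemma \ref{cover}.1. Lemmas \ref{cover}.3 and \ref{descent} complete the proof.
\end{proof}

\end{document}
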